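\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\bf Derivations from convolution algebras into algebras of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a hyperlinear acylindrically hyperbolic group without nontrivial finite normal subgroups, and let $M$ be its von Neumann algebra. We define a class of \emph{tame} subalgebras of $M$. It includes $\ell^1(\Gamma)$, the algebra of absolutely bounded convolution operators, and the *-algebras of convolution operators bounded on $\ell^p(\Gamma)$, $p<2$. We prove that on every tame algebra containing $\ell^1(\Gamma)$, a derivation into $S(M\bar\otimes M^{\op})$ can vanish on $\Gamma$ and take arbitrarily prescribed values on a Cantor set. Hence the first Connes--Shlyakhtenko $L^2$-Betti number of each of these algebras is infinite, even when $\Gamma$ has property (T). The case of $M$ itself is left open.
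\end{abstract}

\newpage

\begin{center}
{\bf Introduction}
\end{center}

This paper concerns the border between regular and irregular behaviour of derivations with values in algebras of measurable operators, a subject studied by Sh.~A.~Ayupov and K.~K.~Kudaybergenov in \cite{AK}. We show that irregular behaviour occurs for Banach algebras of very rigid groups.

Let $\A$ be a complex algebra and let $\mathcal{E}$ be an $\A$-bimodule. By a \emph{derivation} we mean a linear map $D:\A\to\mathcal{E}$ with $D(xy)=D(x)\cdot y+x\cdot D(y)$. No continuity is assumed. Derivations of the form $x\mapsto x\cdot\xi-\xi\cdot x$, $\xi\in\mathcal{E}$, are \emph{inner}, and the others are \emph{outer}.

The basic question is whether the Leibniz rule alone forces a derivation to be continuous and inner. For the algebra $L^0(0,1)$ it does not, as was shown by A.~F.~Ber, V.~I.~Chilin and F.~A.~Sukochev \cite{BCS} and by A.~G.~Kusraev \cite{Kus}. Ayupov and Kudaybergenov expected such examples to be tied to commutativity. They proved in \cite{AK} that all additive derivations of the algebra $LS(M)$ of locally measurable operators are inner if $M$ has type I$_\infty$ or III. For derivations of $LS(M)$ into itself their expectation was later confirmed for all properly infinite $M$ \cite{BCS2} and for type II$_1$ \cite{BKS}.

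The question returns when the bimodule is changed. For a II$_1$ factor $M$, let $\U=S(M\bar\otimes M^{\op})$ be the algebra of operators measurable with respect to $M\bar\otimes M^{\op}$. A.~Connes and D.~Shlyakhtenko \cite{CS} defined $L^2$-Betti numbers $\beta_k^{(2)}(\A)$ for weakly dense *-subalgebras $\A\subset M$. For a group algebra $\C\Gamma$ these are the $\ell^2$-Betti numbers of $\Gamma$, and it was hoped that they would survive completion. A.~Thom \cite{Thom} identified $\beta_1^{(2)}(\A)$ with the dimension of the space of derivations $\A\to\U$ modulo the inner ones. S.~Popa and S.~Vaes \cite{PV} proved that all continuous derivations $M\to\U$ are inner.

Recently J.~Huang, K.~Kudaybergenov, F.~Sukochev and B.~Yan \cite{HKSY} constructed outer derivations on the free group factors. More generally, they proved that $\beta_1^{(2)}(M)=\infty$ whenever $M$ has a generating tuple of free entropy dimension greater than one. It is natural to ask whether rigidity excludes such derivations. If $\Gamma$ is an infinite group with property (T), then $\beta_1^{(2)}(\C\Gamma)=0$, and if its von Neumann algebra is a factor, then every generating tuple has free entropy dimension at most one \cite{JS}. So neither group cocycles nor the criterion of \cite{HKSY} give outer derivations on a completion of $\C\Gamma$.

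We prove that they exist nevertheless. If $\Gamma$ is a hyperlinear acylindrically hyperbolic group without nontrivial finite normal subgroups, then
$$\beta_1^{(2)}(\ell^1(\Gamma))=\infty,$$
and the same holds for a wide class of larger algebras. This applies, for example, to torsion-free cocompact lattices in $Sp(n,1)$, $n\ge2$. The result falls short of the von Neumann algebra $L(\Gamma)$ itself. We cover convolution operators on $\ell^p(\Gamma)$ for every $p<2$, but we do not decide whether $\beta_1^{(2)}(L(\Gamma))$ vanishes for these lattices.

In section 1 we define tame subalgebras of $L(\Gamma)$, give examples, and pass from them to *-regular algebras of measurable operators.

In section 2 we show that suitable long words in $\Gamma$ behave like new free generators, even in the presence of operators from a tame set that are chosen after the words. This is an operator version of Merzlyakov's theorem \cite{Mer}, which for acylindrically hyperbolic groups is due to S.~Andr\'e and J.~Fruchter \cite{AF}. Our construction is a noncommutative variant of the quasimorphisms of P.~Rolli \cite{Rol}, built on the separating cosets of M.~Hull and D.~Osin \cite{HO}.

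In section 3 we prove the main theorem. If the derivations in question did not exist, Baire's theorem would give polynomial relations of bounded size which obstruct them. Section 2 transfers these relations to a free product, where they contradict a packing estimate from \cite{HKSY}.

\begin{center}
\textbf{1. Tame subalgebras of group von Neumann algebras}
\end{center}

Let $N$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. The closed densely defined operators affiliated with $N$ form the *-algebra $S(N)=LS(N)$. This algebra is \emph{*-regular}, that is, it contains the partial (Moore--Penrose) inverse $x^\dagger$ of each of its elements. It is also self-injective \cite[Theorem 3.1]{Thom}. If $\rk(x)$ denotes the trace of the support of $x$, then $\rk(x-y)$ is a complete metric on $S(N)$, called the \emph{rank metric}. The ring operations, the involution and the map $x\mapsto x^\dagger$ are continuous in this metric.

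We fix a free ultrafilter $\omega$ on $\mathbb{N}$ and write $N^\omega$ for the tracial ultrapower of $N$.

From now on $\Gamma$ is a countable group and $M=L(\Gamma)$ is the von Neumann algebra generated by the left translations $u_g$ on $\ell^2(\Gamma)$, with its canonical trace $\tau$. The group is \emph{hyperlinear} if $M$ embeds, preserving the trace, into an ultrapower of the hyperfinite II$_1$ factor. Residually finite groups have this property. We make $\U=S(M\bar\otimes M^{\op})$ an $S(M)$-bimodule by
$$x\cdot\xi\cdot y=(x\otimes y^{\op})\xi .$$
For a *-algebra $\A$ with $\C\Gamma\subset\A\subset M$, the derivations $\A\to\U$ form a right $\U$-module. By \cite[Corollaries 3.4 and 3.7]{Thom},
\begin{equation}\label{betti}
\beta_1^{(2)}(\A)=\dim_{\U}\big(\mathrm{Der}(\A,\U)/\mathrm{Inn}(\A,\U)\big).
\end{equation}

For $x\in M$ let $x(g)=\tau(xu_g^*)$ be its Fourier coefficients, and let $|x|_p$ be their $\ell^p$-norm. Denote by $x^+$ the function $g\mapsto|x(g)|$. The \emph{regular norm} $\|x\|_r\in[0,\infty]$ is the norm of left convolution by $x^+$ on $\ell^2(\Gamma)$. It is an unconditional norm in the sense of V.~Lafforgue \cite{Laf}. We have
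$$\|x\|\le\|x\|_r\le|x|_1,\qquad \|x^*\|_r=\|x\|_r,\qquad\|xy\|_r\le\|x\|_r\|y\|_r,$$
and deleting Fourier coefficients does not increase $\|x\|_r$.

A norm bounded set $T\subset M$ is called \emph{tame} if for each $\varepsilon>0$ there is $K>0$ such that every $x\in T$ admits $x'\in\C\Gamma$ with
$$\|x-x'\|_2\le\varepsilon,\qquad\|x'\|_r\le K.$$
No bound on the support of $x'$ is required. A \emph{tame algebra} is a unital *-subalgebra of $M$ which is a countable union of tame sets.

\medskip
\textbf{Proposition 1.1.} i) \emph{A norm bounded subset of $M$ is tame if it is bounded in $\|\cdot\|_r$, or bounded in $|\cdot|_p$ for some $1\le p<2$, or compact in $\|\cdot\|_2$.}

ii) \emph{If $T_1,T_2$ are tame, then so are $T_1\cup T_2$, $T_1+T_2$, $T_1T_2$ and $T_1^*$.}

iii) \emph{If $T$ is a tame set of self-adjoint operators and $\varphi:\mathbb{R}\to\C$ is continuous, then $\{\varphi(x):x\in T\}$ is tame.}

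Proof. i) In the first case take for $x'$ a sufficiently large finite part of the Fourier series of $x$. In the second case keep only the coefficients with $|x(g)|>\eta$. Then
$$\|x-x'\|_2^2\le\eta^{2-p}|x|_p^p,\qquad|x'|_1\le\eta^{1-p}|x|_p^p,$$
and it suffices to take $\eta$ small. In the third case use a finite $\varepsilon$-net from $\C\Gamma$.

ii) Only the product needs an argument. Let $\|y\|\le R$ on $T_2$. Approximate $x\in T_1$ within $\varepsilon$ by $x'$ with $\|x'\|_r\le K_1$. Then approximate $y\in T_2$ within $\varepsilon/K_1$ by $y'$ with $\|y'\|_r\le K_2$. We get $\|x'y'\|_r\le K_1K_2$ and
$$\|xy-x'y'\|_2\le\|x-x'\|_2\|y\|+\|x'\|\,\|y-y'\|_2\le(R+1)\varepsilon .$$

iii) For polynomials this follows from i) and ii). The general case follows by uniform approximation of $\varphi$ on a bounded interval. $\blacksquare$

\medskip
Put $M_r=\{x\in M:\|x\|_r<\infty\}$. For $1\le p<2$ let $M_p$ be the set of all $x\in M$ such that $x$ and $x^*$ map $\ell^p(\Gamma)$ boundedly into itself. These are *-algebras containing $\ell^1(\Gamma)$, and $|x|_p<\infty$ for $x\in M_p$. Proposition 1.1 therefore gives the following.

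\medskip
\textbf{Corollary 1.2.} \emph{The algebras $\ell^1(\Gamma)$, $M_r$ and $M_p$, $1\le p<2$, are tame. The unital *-algebra generated by countably many tame sets is tame.}

\medskip
The next statement leads from tame algebras to algebras of unbounded operators. The extension argument is the one used in \cite[Proposition 4.4]{Thom}.

\medskip
\textbf{Proposition 1.3.} \emph{Let $\A$ be a tame algebra and let $\Sigma\subset S(M)$ be countable. There is a tame algebra $\B\supset\A$ whose closure $\overline{\B}$ in the rank metric is a *-regular subalgebra of $S(M)$ containing $\Sigma$, and such that every derivation $\B\to\U$ extends to a derivation $\overline{\B}\to\U$.}

Proof. Every element of $\Sigma$ is a rank limit of a sequence from $M$. Adjoin these sequences to $\A$. Consider the functions $s\mapsto s^{1/3}$ and $\varphi_n(s)=1/\max(s,1/n)$, $n\in\mathbb{N}$, on $\mathbb{R}$. Apply them to all self-adjoint elements of the algebra obtained, generate a *-algebra, and repeat countably many times. The union $\B$ is tame by Proposition 1.1 and Corollary 1.2.

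For $x\in\B$ the rank of $x^\dagger-\varphi_n(x^*x)x^*$ is at most the trace of the spectral projection of $x^*x$ for the interval $(0,1/n)$. Hence $x^\dagger\in\overline{\B}$. By continuity $\overline{\B}$ is *-regular.

Let $D:\B\to\U$ be a derivation. For self-adjoint $x\in\B$, the Leibniz rule applied to $x=x^{1/3}x^{2/3}$ gives $\rk D(x)\le2\rk(x)$. Passing to real and imaginary parts we get $\rk D(x)\le8\rk(x)$ for all $x\in\B$. Since $\U$ is complete, $D$ extends to $\overline{\B}$ by continuity, and the extension is a derivation. $\blacksquare$

\begin{center}
\textbf{2. Almost multiplicative liftings to a free product}
\end{center}

In this section $\Gamma$ is acylindrically hyperbolic and has no nontrivial finite normal subgroups. By \cite[Theorem 1.2]{Osi} and \cite[Theorem 2.24]{DGO}, it has an infinite cyclic subgroup $H=\langle a\rangle\ne\Gamma$ which is hyperbolically embedded with respect to some set $X\subset\Gamma$. We may delete the elements of $H$ from $X$, so we assume $X\cap H=\emptyset$.

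We work in the Cayley graph of $\Gamma$ for the alphabet $X\sqcup(H\setminus\{1\})$, with its metric $d$. A \emph{coset} is always a left coset of $H$. The edge $(u,ua^j)$, $j\ne0$, is an \emph{$H$-edge of exponent $j$} lying in the coset $uH$. A path \emph{crosses} a coset if it contains an $H$-edge lying in it.

Cosets have diameter one. Therefore a geodesic crosses a coset at most once. Moreover, if a geodesic from $f$ to $g$ crosses $Y$ along the edge $(u,v)$, then
\begin{equation}\label{dist}
d(f,u)=d(f,Y),\qquad d(f,g)=d(f,Y)+1+d(Y,g).
\end{equation}
Indeed, $d(f,g)\le d(f,Y)+1+d(Y,g)\le d(f,u)+1+d(v,g)=d(f,g)$.

We use the following facts about the sets $\Sep(f,g)$ of \emph{$(f,g)$-separating cosets}; see \cite[Lemmas 2.4, 3.2, 3.3, 3.8 and 3.9]{HO}.

\medskip
\textbf{Proposition 2.1.} \emph{There are a non-decreasing function $\nu:\mathbb{N}\to\mathbb{N}$ and finite sets of cosets $\Sep(f,g)$, $f,g\in\Gamma$, with the following properties.}

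a) \emph{If an $H$-edge of a geodesic polygon with at most $n$ sides is the only $H$-edge of the polygon in its coset, then its exponent has modulus at most $\nu(n)$.}

b) \emph{$\Sep(f,g)=\Sep(g,f)$ and $\Sep(hf,hg)=h\Sep(f,g)$. A coset belongs to $\Sep(f,g)$ if some geodesic from $f$ to $g$ crosses it with an exponent of modulus greater than $\nu(3)$.}

c) \emph{Each $Y\in\Sep(f,g)$ is crossed by every geodesic from $f$ to $g$. The set $E(f,g;Y)$ of oriented edges along which these geodesics cross $Y$ is finite.}

d) \emph{Let $f,g,h\in\Gamma$. With at most two exceptions, each $Y\in\Sep(f,g)$ belongs to exactly one of $\Sep(f,h)$ and $\Sep(h,g)$, and $E(f,g;Y)$ equals $E(f,h;Y)$ or $E(h,g;Y)$ accordingly.}

\medskip
Let $F_m$ be the free group on $t_1,\dots,t_m$.

\medskip
\textbf{Lemma 2.2.} \emph{Let $F\subset\Gamma$ be finite and let $m,n\in\mathbb{N}$. There are elements $w_1,\dots,w_m\in\Gamma$ and maps $\sigma_\theta:\Gamma\to\Gamma*F_m$, $\theta=1,\dots,n$, such that}

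a) \emph{$\pi\circ\sigma_\theta=\mathrm{id}$, where $\pi:\Gamma*F_m\to\Gamma$ is the retraction with $\pi(t_i)=w_i$;}

b) \emph{$\sigma_\theta(g^{-1})=\sigma_\theta(g)^{-1}$ for all $g$, $\sigma_\theta(g)=g$ for $g\in F\cup\{1\}$, and $\sigma_\theta(w_i)=t_i$;}

c) \emph{for any $g,h\in\Gamma$ the equality $\sigma_\theta(gh)=\sigma_\theta(g)\sigma_\theta(h)$ fails for at most $18$ values of $\theta$.}

Proof. Order each coset by $u<ua<ua^2<\cdots$. These orders are preserved by left translations. For $Y\in\Sep(f,g)$ put $e_Y(f,g)=(u,v)$, where $u$ is the least initial point and $v$ is the least terminal point of the edges in $E(f,g;Y)$. The \emph{exponent} of this pair is the integer $j$ with $v=ua^j$. The pair is equivariant under left translations, and $e_Y(g,f)=(v,u)$.

Take an integer $L\ge\nu(2n+2)$ which also bounds the moduli of the exponents of all pairs $e_Y(1,g)$, $g\in F$. Choose distinct positive multiples $j_{i,\theta}$ of $5L$, for $i\le m$ and $\theta\le n$. The intervals
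$$I_{i,\theta}=[j_{i,\theta}-2L,\ j_{i,\theta}+2L]$$
are pairwise disjoint and lie in $[3L,\infty)$. For a pair $(u,v)$ of exponent $j$ define an element of $\Gamma*F_m$ by
$$
\gamma_\theta(u,v)=\begin{cases}
ut_iu^{-1}&\text{if } j\in I_{i,\theta}\text{ for some }i,\\
vt_i^{-1}v^{-1}&\text{if } -j\in I_{i,\theta}\text{ for some }i,\\
1&\text{otherwise.}
\end{cases}
$$
For a given pair it is nontrivial for at most one $\theta$. Put
$$c_\theta(f,g)=\prod_{Y\in\Sep(f,g)}\gamma_\theta(e_Y(f,g)),\qquad \sigma_\theta^0(g)=c_\theta(1,g)\,g .$$
The factors are arranged by increasing $d(f,Y)$; these distances are distinct by \eqref{dist} and Proposition 2.1 c). By construction
\begin{equation}\label{sym}
c_\theta(g,f)=c_\theta(f,g)^{-1},\qquad c_\theta(hf,hg)=h\,c_\theta(f,g)\,h^{-1}.
\end{equation}
Hence $\sigma^0_\theta(g^{-1})=\sigma^0_\theta(g)^{-1}$. By the choice of $L$, the map $\sigma_\theta^0$ fixes $F\cup\{1\}$.

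\emph{Triangles.} Fix $f,g,h$ and apply Proposition 2.1 d) to each of the three sides. There are at most six exceptional cosets, and each gives at most one pair on each side. Discard the at most $18$ values of $\theta$ for which $\gamma_\theta$ is nontrivial on one of these pairs. For the remaining $\theta$ only non-exceptional cosets contribute to the three products. Each contributing coset separates exactly two of the sides.

Let $Y\in\Sep(f,g)\cap\Sep(f,h)$ and $Y'\in\Sep(f,g)\cap\Sep(g,h)$. Substitute \eqref{dist} into the inequalities
$$d(g,h)\le d(g,Y)+1+d(Y,h),\qquad d(f,h)\le d(f,Y')+1+d(Y',h).$$
This gives
$$2d(f,Y)\le d(f,g)+d(f,h)-d(g,h)-1\le2d(f,Y').$$
So along the side from $f$ to $g$, the cosets shared with the other side at $f$ come before those shared with the other side at $g$.

Let $\alpha_f$ be the product of the elements $\gamma_\theta(e_Y(f,g))=\gamma_\theta(e_Y(f,h))$ over the non-exceptional $Y\in\Sep(f,g)\cap\Sep(f,h)$, arranged by increasing $d(f,Y)$. Define $\alpha_g$ and $\alpha_h$ in the same way. We have shown that $c_\theta(f,g)=\alpha_f\alpha_g^{-1}$, and likewise for the other two sides. Therefore
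$$c_\theta(f,g)c_\theta(g,h)=c_\theta(f,h).$$
For the triangle $1,g,gh$, this identity and \eqref{sym} give property c) for $\sigma_\theta^0$.

\emph{The words.} Since $H\ne\Gamma$, there is $b\in X$. Put
$$w_i=b\,a^{j_{i,1}}\,b\,a^{j_{i,2}}\cdots b\,a^{j_{i,n}}\,b .$$
Fix $i$, and let $q$ be the path of $2n+1$ edges from $1$ to $w_i$ given by this word. Let $g_\theta$ be the initial point of its $\theta$-th $H$-edge, and put $Y_\theta=g_\theta H$.

The cosets $Y_\theta$ are distinct. Otherwise take $Y_\theta=Y_{\theta'}$ with $\theta'-\theta>0$ minimal. Since $b\notin H$, we have $\theta'\ge\theta+2$. Close up the part of $q$ between its $\theta$-th and $\theta'$-th $H$-edges by at most one edge in $Y_\theta$. By minimality the resulting polygon has exactly one $H$-edge in $Y_{\theta+1}$. Its exponent exceeds $L$, contrary to Proposition 2.1 a).

Let $p$ be any geodesic from $1$ to $w_i$. Apply Proposition 2.1 a) to the polygon formed by $p$ and $q$. It follows that $p$ crosses each $Y_\theta$, and that its $H$-edges in other cosets have exponents of modulus at most $L$.

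Suppose that $p$ crosses $Y_\theta$ along $(u,v)$. Neither the part of $p$ before $u$ nor the part of $q$ before $g_\theta$ crosses $Y_\theta$. If $u\ne g_\theta$, join these two points by an $H$-edge and apply Proposition 2.1 a) again. Do the same with the terminal parts of the two paths. We obtain
$$u=g_\theta a^{k},\qquad v=g_\theta a^{j_{i,\theta}+k'},\qquad|k|,|k'|\le L .$$
As $p$ was arbitrary, $Y_\theta\in\Sep(1,w_i)$ and the exponent of $e_{Y_\theta}(1,w_i)$ lies in $I_{i,\theta}$. For any other $Y\in\Sep(1,w_i)$, all edges of $E(1,w_i;Y)$ have exponents of modulus at most $L$, and hence so does $e_Y(1,w_i)$. Consequently
$$\sigma^0_\theta(w_i)=h_{i,\theta}\,t_i\,h_{i,\theta}^{-1}\,w_i\qquad\text{for some } h_{i,\theta}\in\Gamma .$$

Let $\beta_\theta$ be the automorphism of $\Gamma*F_m$ which fixes $\Gamma$ and sends $t_i$ to $h_{i,\theta}^{-1}t_iw_i^{-1}h_{i,\theta}$. Put $\sigma_\theta=\beta_\theta\circ\sigma_\theta^0$. Then b) and c) hold. Since $\pi\beta_\theta(t_i)=1$, we have $\pi\beta_\theta(c_\theta(1,g))=1$, and a) follows. $\blacksquare$

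\medskip
Put $\widetilde M=L(\Gamma*F_m)\supset M$. Define linear maps $\Phi_\theta:\C\Gamma\to\widetilde M$ by $\Phi_\theta(u_g)=u_{\sigma_\theta(g)}$. They preserve the unit, the involution and the trace.

\medskip
\textbf{Lemma 2.3.} \emph{For $x,y\in\C\Gamma$ we have $\|\Phi_\theta(x)\|\le\|x\|_r$ and}
\begin{equation}\label{defect}
\sum_{\theta=1}^n\|\Phi_\theta(x)\Phi_\theta(y)-\Phi_\theta(xy)\|_2^2\le72\,\|x\|_r^2\,\|y\|_2^2 .
\end{equation}

Proof. If a product of elements $\sigma_\theta(g_j)^{\pm1}$ equals $1$, then so does its image under $\pi$. Expanding in Fourier coefficients we get
$$\tau\big((\Phi_\theta(x)^*\Phi_\theta(x))^k\big)\le\tau\big(((x^+)^*x^+)^k\big)\le\|x\|_r^{2k}$$
for all $k$. This proves the first assertion.

Let $B_\theta$ be the set of pairs $(g,h)$ with $\sigma_\theta(g)\sigma_\theta(h)\ne\sigma_\theta(gh)$. Then
$$\Phi_\theta(x)\Phi_\theta(y)-\Phi_\theta(xy)=\sum_{(g,h)\in B_\theta}x(g)y(h)\big(u_{\sigma_\theta(g)\sigma_\theta(h)}-u_{\sigma_\theta(gh)}\big).$$
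The terms with $gh=f$ are supported in $\pi^{-1}(f)$, and these sets are disjoint for different $f$. So the square of the $\|\cdot\|_2$-norm of the sum is at most $4\sum_fb_\theta(f)^2$, where
$$b_\theta(f)=\sum_{(g,h)\in B_\theta,\ gh=f}|x(g)|\,|y(h)| .$$
Now $b_\theta\le x^+*y^+$, and $\sum_\theta b_\theta\le18\,(x^+*y^+)$ by Lemma 2.2 c). Hence the left side of \eqref{defect} is at most $72\|x^+*y^+\|_2^2\le72\|x\|_r^2\|y\|_2^2$. $\blacksquare$

\medskip
The bound \eqref{defect} depends neither on $n$ nor on the supports of $x$ and $y$. This gives the main result of the section.

\medskip
\textbf{Proposition 2.4.} \emph{For each $m$ there are unitaries $v_i=(u_{w_{i,n}})_n\in M^\omega$, $i=1,\dots,m$, with $w_{i,n}\in\Gamma$, having the following property. If $z_1,\dots,z_q\in M^\omega$ are represented by sequences from a tame set, then there is a trace preserving embedding}
$$\Phi:W^*(M,v_1,\dots,v_m,z_1,\dots,z_q)\to\widetilde M^\omega$$
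\emph{which is the identity on $M$ and sends $v_i$ to $u_{t_i}$.}

Proof. Exhaust $\Gamma$ by an increasing sequence of finite sets, and apply Lemma 2.2 to the $n$-th set and the numbers $m,n$. This gives elements $w_{i,n}$ and maps $\Phi_{n,\theta}$, $\theta\le n$.

By tameness each $z_j$ is a $\|\cdot\|_2$-limit of elements of $M^\omega$ represented by $\|\cdot\|_r$-bounded sequences in $\C\Gamma$. Let $\B$ be the *-algebra of sequences generated by countably many such approximants, the sequences $(u_{w_{i,n}})_n$, and the constant sequences $u_g$. Its dimension is countable and its elements are bounded in $\|\cdot\|_r$. Choose a basis of $\B$ consisting of sequences bounded by $1$ in this norm, and list all pairs of basis elements as $(x^k,y^k)$, $k\in\mathbb{N}$. By \eqref{defect}, for each $n$ there is $\theta_n\le n$ such that $\Phi_n=\Phi_{n,\theta_n}$ satisfies
$$\sum_k2^{-k}\|\Phi_n(x_n^k)\Phi_n(y_n^k)-\Phi_n(x_n^ky_n^k)\|_2^2\le\frac{72}{n}.$$
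Together with the norm bound of Lemma 2.3, this shows that $(x_n)\mapsto(\Phi_n(x_n))$ is a unital *-homomorphism $\B\to\widetilde M^\omega$ preserving the limit trace. It therefore factors through the image of $\B$ in $M^\omega$ and extends to a trace preserving embedding of the von Neumann algebra generated by that image. This algebra contains $M$, all $v_i$ and all $z_j$. By Lemma 2.2 b) the embedding fixes each $u_g$ and sends $v_i$ to $u_{t_i}$. $\blacksquare$

\begin{center}
\textbf{3. Outer derivations on tame algebras}
\end{center}

We can now state our main result.

\medskip
\textbf{Theorem 3.1.} \emph{Let $\Gamma$ be a countable hyperlinear acylindrically hyperbolic group without nontrivial finite normal subgroups, and let $\A\subset M=L(\Gamma)$ be a tame algebra containing $\ell^1(\Gamma)$. Then there is a Cantor set $\mathcal{C}$ of self-adjoint elements of $\ell^1(\Gamma)$ such that every map $\mathcal{C}\to S(M\bar\otimes M^{\op})$ extends to a derivation on $\A$ vanishing on $\C\Gamma$. In particular, $\beta_1^{(2)}(\A)=\infty$.}

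\medskip
We keep these hypotheses until the theorem is proved. First we measure how far a system of relations restricts the values of a derivation.

Let $P=(P_1,\dots,P_l)$ be self-adjoint noncommutative polynomials in self-adjoint letters $X_1,\dots,X_p$, $Y_1,\dots,Y_m$, $Z_1,\dots,Z_q$. The derivative of a monomial $w$ in a letter $V$ is
$$\partial_Vw=\sum_{w=w'Vw''}w'\otimes(w'')^{\op}.$$
Let $(x,y,z)$ be a corresponding self-adjoint tuple in a tracial von Neumann algebra $N$. Evaluating $(\partial_{Y_j}P_i)$ and $(\partial_{Z_j}P_i)$ at this tuple gives matrices $J_y$ and $J_z$ over $N\bar\otimes N^{\op}$. For $t>0$ put
$$\kappa_t(P;x,y,z)=(\Tr\otimes\tau\otimes\tau)\big(J_y^*\,t^2(t^2+J_zJ_z^*)^{-1}J_y\big).$$
As $t\downarrow0$ this number decreases to
$$\kappa(P;x,y,z)=(\Tr\otimes\tau\otimes\tau)(J_y^*eJ_y),\qquad e=1-J_zJ_z^\dagger .$$
If $\lambda$ is a row over $S(N\bar\otimes N^{\op})$ with $\lambda J_z=0$, then $\lambda=\lambda e$. Hence
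\begin{equation}\label{row}
\kappa(P;x,y,z)=0,\quad\lambda J_z=0\qquad\Longrightarrow\qquad\lambda J_y=0 .
\end{equation}

Suppose that the degrees and coefficients of $P$ and the norms of the entries of the tuple are bounded by a fixed constant. Then the norms of $J_y$ and $J_z$ are bounded as well. Approximating $s\mapsto t^2/(t^2+s)$ uniformly by polynomials, we see that $\kappa_t$ is then a continuous function of the coefficients of $P$ and of the \emph{moments} of the tuple, that is, the traces of monomials.

We quote the packing estimate of \cite[Lemma 2.1]{HKSY}.

\medskip
\textbf{Lemma 3.2.} \emph{Let $\Psi:\mathbb{R}^a\times\mathbb{R}^{a'}\to\mathbb{R}$ be a polynomial of degree at most $d$, where $a\ge1$, and let $R\ge1$, $0<t<1$. Consider the set of pairs $(\xi,\eta)\in\mathbb{R}^a\times\mathbb{R}^a$ for which there is $\zeta\in\mathbb{R}^{a'}$ with}
$$\eta=\nabla_\xi\Psi(\xi,\zeta),\qquad|\xi|,|\eta|,|\zeta|\le R,\qquad|\nabla_\zeta\Psi(\xi,\zeta)|\le Rt .$$
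\emph{Every $t$-separated subset of this set has at most $C^{a+a'}t^{-a}$ points, where $C$ depends only on $d$ and $R$.}

\medskip
Let $G:[-2,2]\to[0,1]$ be the distribution function of the semicircle law, and put
$$\psi(e^{i\vartheta})=G^{-1}(|\vartheta|/\pi),\qquad|\vartheta|\le\pi .$$
This function is H\"older continuous of order $2/3$. By Bernstein's theorem its Fourier series converges absolutely. So the self-adjoint operators $\psi(u_g)$, $g\in\Gamma$, form a bounded subset of $\ell^1(\Gamma)$. The operators $s_i=\psi(u_{t_i})\in\widetilde M$ form a standard free semicircular tuple $s$, free from $M$.

The next lemma adapts \cite[Proposition 3.1]{HKSY} and its proof. We allow constants from $M$ and auxiliary variables from an ultrapower.

\medskip
\textbf{Lemma 3.3.} \emph{Let $x\in M^p$, $y^0\in M^m$ and $z\in(\widetilde M^\omega)^q$ be self-adjoint tuples. Let $\rho>0$ and $y=y^0+\rho s$. If $P(x,y,z)=0$, then $\kappa(P;x,y,z)=0$.}

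Proof. Append $y^0$ to $x$ and make the corresponding affine substitution in $P$. This multiplies $J_y$ by $\rho$ and leaves $J_z$ unchanged. So we may assume $y=s$. Suppose that $\kappa=\kappa(P;x,s,z)>0$, and let $R_0\ge3$ bound the norms of the entries of $x$ and $z$. Fix $0<t<1$. The conditions
\begin{equation}\label{open}
\Big(\sum_i\|P_i\|_2^2\Big)^{1/2}<t,\qquad\kappa_t>\kappa/2
\end{equation}
hold at $(x,s,z)$. They persist for tuples bounded by $R_0$ whose moments are close enough to those of $(x,s,z)$.

\emph{Matrix models.} Passing to a term of a representing sequence, we get \eqref{open} at $(x,s,z')$ with $z'$ in $\widetilde M$. Put $N=W^*(M,s)$, and let $r_j$ be the Rademacher functions on $[0,1]$. The unitaries
$$\exp\big(i\pi\,r_j(G(s_k))\,G(s_k)\big)\in W^*(s_k),\qquad k=1,\dots,m,$$
are sent to $s_k$ by $\psi$. They are free from each other and from $M$, and tend in distribution to Haar unitaries as $j\to\infty$. So they define a trace preserving embedding $\widetilde M\to N^\omega$ which is the identity on $N$. Hence we may take $z'$ in $N$.

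Let $\chi(r)=\max(-R_0,\min(r,R_0))$. Since $\chi$ is Lipschitz, it acts $\|\cdot\|_2$-continuously on self-adjoint operators. Thus we may take $z'_j=\chi(h_j(x',s))$, where $x'\supset x$ is a finite self-adjoint tuple in $M$ and the $h_j$ are self-adjoint polynomials.

By hyperlinearity, $x'$ is the limit in moments of self-adjoint tuples $\mathbf{X}'$ of $k\times k$ matrices, along a sequence $k\to\infty$. Their entries can be chosen with norms not exceeding those of the corresponding entries of $x'$. Let $\mathbf{X}\subset\mathbf{X}'$ correspond to $x$. Let $\mathbf{S}$ be a tuple of $m$ independent normalized GUE matrices, and put $\mathbf{Z}_j=\chi(h_j(\mathbf{X}',\mathbf{S}))$. By Voiculescu's asymptotic freeness theorem \cite[Theorem 5.4.5]{AGZ} and the convergence $\|\mathbf{S}_i\|\to2$, we can fix $k$ so that with probability at least $1/2$ all $\|\mathbf{S}_i\|\le3$ and \eqref{open} holds at $(\mathbf{X},\mathbf{S},\mathbf{Z})$. Call such $\mathbf{S}$ \emph{good}.

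\emph{Counting.} Let $H_k$ be the Euclidean space of self-adjoint $k\times k$ matrices with the norm $\|\cdot\|_2$. Its dimension is $k^2$, and $\mathbf{S}$ is a Gaussian vector in $H_k^m$ with covariance $k^{-2}$ times the identity. Its density is at most $(k^2/2\pi)^{mk^2/2}$. The unit ball of $\mathbb{R}^j$ has volume at most $(2\pi e/j)^{j/2}$, so a ball of radius $t$ has probability at most $(2t)^{mk^2}$. Hence there are at least $\frac12(2t)^{-mk^2}$ good points which are $t$-separated.

At a good point let $A:H_k^m\to H_k^l$ and $B:H_k^q\to H_k^l$ be the partial differentials of $P$ in the $Y$ and $Z$ variables. Their complexifications are $J_y$ and $J_z$. We have $\|A\|\le K$, where $K$ depends only on $P$ and $R_0$. Put $Q=t(t^2+BB^*)^{-1/2}$. Then
$$\|Q\|\le1,\qquad\|B^*Q\|\le t,\qquad\Tr(A^*Q^2A)=k^2\kappa_t>k^2\kappa/2 .$$
Put $c=(\kappa/(4m))^{1/2}$ and $b=\kappa/(4K^2)$. The singular values of $A^*Q$ which are smaller than $c$ contribute at most $k^2\kappa/4$ to the last trace. So at least $bk^2$ of them are $\ge c$. Therefore the image of the unit ball under $A^*Q$ contains a ball of radius $c$ and of dimension at least $bk^2$. If $t<c$, it contains at least $(c/t)^{bk^2}$ points which are $t$-separated.

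Apply Lemma 3.2 to the real polynomial
$$\Psi(\mathbf{S},\mathbf{Z},\lambda)=\sum_{i=1}^l\tr\big(\lambda_iP_i(\mathbf{X},\mathbf{S},\mathbf{Z})\big),$$
where $\tr$ is the normalized trace, $\mathbf{X}$ is fixed, and $\xi=\mathbf{S}\in H_k^m$ and $\zeta=(\mathbf{Z},\lambda)\in H_k^{q+l}$ are independent variables. Its gradients are $\nabla_\xi\Psi=A^*\lambda$ and $\nabla_\zeta\Psi=(B^*\lambda,P)$. At a good point, and for $\lambda=Q\lambda'$ with $|\lambda'|\le1$, the second gradient has length at most $2t$. The lengths of $\xi$, $\zeta$ and $A^*\lambda$ are bounded independently of $t$ and $k$. The pairs $(\mathbf{S},A^*Q\lambda')$ selected above are $t$-separated, so
$$\tfrac12(2t)^{-mk^2}(c/t)^{bk^2}\le C^{(m+q+l)k^2}\,t^{-mk^2}.$$
It follows that $(c/t)^b\le2^{m+1}C^{m+q+l}$. The positive constants $b,c,C$ do not depend on $t$, and letting $t\to0$ gives a contradiction. $\blacksquare$

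\medskip
Let $\mathcal{X}$ be the self-adjoint part of $\ell^1(\Gamma)$ with the norm $|\cdot|_1$. List the real and imaginary parts of all the $u_g$ as $x_1,x_2,\dots$. Call $y\in\mathcal{X}^m$ \emph{constrained} if there are $x=(x_1,\dots,x_p)$, a finite self-adjoint tuple $z$ in $\A$ and a system $P$ such that
$$P(x,y,z)=0,\qquad\kappa(P;x,y,z)>0 .$$

\medskip
\textbf{Lemma 3.4.} \emph{For each $m$ the constrained tuples form a meagre subset of $\mathcal{X}^m$.}

Proof. Write $\A$ as the union of an increasing sequence of tame sets $T_j$. For positive integers $p,q,l,j$, let $E$ be the set of all $y\in\mathcal{X}^m$ for which there are a self-adjoint $z\in T_j^q$ and a system $P$ of $l$ polynomials, with degrees and moduli of coefficients at most $j$, satisfying
$$P(x,y,z)=0,\qquad\kappa(P;x,y,z)\ge1/j,\qquad x=(x_1,\dots,x_p).$$
These countably many sets cover the constrained tuples. We show that each of them is nowhere dense.

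Suppose that $E$ is dense in an open ball with centre $y^0$. Take $w_{i,n}$ and $v_i$ from Proposition 2.4. Since the operators $\psi(u_g)$ are bounded in $\ell^1(\Gamma)$, there is $\rho>0$ such that the tuples
$$\big(y_i^0+\rho\,\psi(u_{w_{i,n}})\big)_{i\le m}$$
lie in this ball for all $n$. Choose $y^{(n)}\in E$ within distance $1/n$ of the $n$-th tuple, together with the corresponding $z^{(n)}$ and $P^{(n)}$.

Let $y$ and $z$ be the tuples in $M^\omega$ represented by $y^{(n)}$ and $z^{(n)}$, and let $P=\lim_\omega P^{(n)}$ coefficientwise. Then
$$y_i=y_i^0+\rho\,\psi(v_i),\qquad P(x,y,z)=0 .$$
By the continuity of $\kappa_t$, for every $t>0$ we have
$$\kappa_t(P;x,y,z)=\lim_\omega\kappa_t(P^{(n)};x,y^{(n)},z^{(n)})\ge1/j .$$
Hence $\kappa(P;x,y,z)\ge1/j$.

The entries of all the $z^{(n)}$ lie in the single tame set $T_j$, so Proposition 2.4 applies. Its embedding $\Phi$ preserves moments and sends $(x,y,z)$ to $(x,y^0+\rho s,\Phi(z))$. At this tuple $P=0$ and $\kappa\ge1/j$, which contradicts Lemma 3.3. $\blacksquare$

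\medskip
\textbf{Proof of Theorem 3.1.} The space $\mathcal{X}$ is Polish and has no isolated points. By Lemma 3.4 and the Kuratowski--Mycielski theorem \cite[Theorem 19.1]{Kec}, there is a Cantor set $\mathcal{C}\subset\mathcal{X}$ such that no tuple of distinct elements of $\mathcal{C}$ is constrained.

We pass from finite systems to a derivation as in \cite[Section 4]{HKSY}. Let $\mathcal{F}$ be the free unital *-algebra on distinct self-adjoint letters $X_j$ $(j\in\mathbb{N})$, $Y_y$ $(y\in\mathcal{C})$ and $Z_z$ $(z=z^*\in\A)$. Evaluation at $x_j$, $y$ and $z$ maps $\mathcal{F}$ onto $\A$. Denote its kernel by $I$. Let $W$ be the quotient of the free left $\U$-module on the symbols $dY_y$ and $dZ_z$ by the submodule generated by the elements
$$dP=\sum_y(\partial_{Y_y}P)\,dY_y+\sum_z(\partial_{Z_z}P)\,dZ_z,\qquad P=P^*\in I,$$
where the derivatives are evaluated in $M\bar\otimes M^{\op}$.

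The classes of the $dY_y$ are linearly independent over $\U$. Indeed, suppose that in the free module
$$\sum_{j=1}^mb_j\,dY_{y_j}=\sum_{i=1}^l\lambda_i\,dP_i,$$
with distinct $y_j\in\mathcal{C}$ and self-adjoint $P_i\in I$. Adding zero terms on the left, we may assume that all $Y$-letters of the $P_i$ are among the $Y_{y_j}$. Comparing coefficients gives $\lambda J_z=0$ and $\lambda J_y=(b_1,\dots,b_m)$. Since $(y_1,\dots,y_m)$ is not constrained, \eqref{row} shows that all $b_j$ vanish.

Now let $\xi:\mathcal{C}\to\U$ be any map. By independence, $dY_y\mapsto\xi(y)$ defines a $\U$-linear map on a submodule of $W$. Since $\U$ is self-injective, it extends to a $\U$-linear map $\varphi:W\to\U$. The formula for $dP$ makes sense for all $P\in\mathcal{F}$, and $P\mapsto\varphi(dP)$ is a derivation $\mathcal{F}\to\U$. It vanishes on the self-adjoint elements of $I$, which span $I$. So it descends to a derivation $D:\A\to\U$. We have $D(y)=\xi(y)$ for $y\in\mathcal{C}$, and $D(x_j)=0$ for all $j$, so that $D$ vanishes on $\C\Gamma$.

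Finally, fix distinct $y_1,\dots,y_m\in\mathcal{C}$ and take derivations $D_i$ of this kind with $D_i(y_j)=\delta_{ij}\mathbf{1}$. Suppose that $\sum_iD_i(\cdot)\xi_i$, where $\xi_i\in\U$, is inner and is implemented by $\eta\in\U$. Evaluating at $u_a$ gives
$$(u_a\otimes\mathbf{1}-\mathbf{1}\otimes u_a^{\op})\,\eta=0 .$$
The element $a$ has infinite order, so the spectral measure of $u_a$ has no atoms and the first factor is invertible in $\U$. Hence $\eta=0$. Evaluating at $y_j$ now gives $\xi_j=0$. Thus $\mathrm{Der}(\A,\U)/\mathrm{Inn}(\A,\U)$ contains a copy of $\U^m$ for every $m$, and $\beta_1^{(2)}(\A)=\infty$ by \eqref{betti}. $\blacksquare$

\medskip
\textbf{Remark.} Tameness is needed because the estimates of Lemma 2.3 involve the regular norm. We have no substitute for them on the whole unit ball of $M$. So the proof does not apply to $\A=M$, nor to $\A=C_r^*(\Gamma)$, which has the same first $L^2$-Betti number by \cite[Theorem 4.5]{Thom}.

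\medskip
Torsion-free cocompact lattices in $Sp(n,1)$, $n\ge2$, are non-elementary hyperbolic, residually finite, and have property (T). They therefore satisfy the hypotheses of Theorem 3.1. Combining the theorem with Corollary 1.2 and Proposition 1.3 we obtain the following.

\medskip
\textbf{Corollary 3.5.} \emph{Let $\Gamma$ be as in Theorem} 3.1\emph{, for instance one of these lattices. Then}

i) \emph{the algebras $\ell^1(\Gamma)$, $M_r$ and $M_p$, $1\le p<2$, have infinite first $L^2$-Betti number;}

ii) \emph{every countable subset of $S(M)$ lies in a *-regular subalgebra of $S(M)$ which is closed in the rank metric, contains $M_r$, and admits an outer derivation into $S(M\bar\otimes M^{\op})$ vanishing on $\C\Gamma$.}

\end{document}
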